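# Which Duplication Lengths Preserve Regularity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tandem duplication replaces a factor $v$ of a word by $vv$. Ito, Leupold and Shikishima-Tsuji (2006) showed that regular languages are closed under iterated duplications of length at most two, but not under those of length at most four. They left the bound three open.

We settle this case and then solve the problem for every set $U$ of permitted lengths, finite or infinite. Duplications with lengths in $U$ preserve regularity over all alphabets if and only if $U$ is one of
$$\{k\},\quad \{k,2k\},\quad \{1,3\},\quad \{2,3\},\quad \{3,4\},\quad \{1,2,3\},\quad \{1,3,4\}.$$
For every other $U$ we construct a single word whose descendants form a non-regular language. The property is not monotone in $U$: it holds for $\{1,3,4\}$ and fails for $\{1,4\}$.

## I. Introduction

When DNA is replicated, a segment is sometimes written twice in succession, so that `TACG` becomes `TACACG`. Such an event is called a *tandem duplication*. The words that can arise from repeated duplications have been studied in several settings.

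- **Formal languages.** Duplications of unrestricted length generate regular languages over two letters [1], but need not do so over three [4], [14]. Duplications of a fixed length were studied in [11], and those of bounded length in [8], [12].
- **Information theory.** Jain, Farnoud and Bruck [9] proved that the descendants of one word under duplications of length at most three form a regular language. They used the automaton to compute its capacity.
- **Coding.** Jain, Farnoud, Schwartz and Bruck [10] constructed duplication-correcting codes. They allowed an arbitrary set of duplication lengths, and classified the sets for which every word has a unique irreducible ancestor.

In this paper we determine the sets of lengths for which a finite automaton can always recognize the descendants of a regular language. We first fix notation and state the problem.

## II. Preliminaries

All alphabets are finite. Let $R$ be a set of nonempty words. We write $uvw\Rightarrow_R uvvw$ when $v\in R$, and call this step a duplication of $v$. Its *length* is $|v|$, and its *centre* is the boundary between the two copies of $v$. If $x\Rightarrow_R^* y$, then $y$ is a *descendant* of the *seed* $x$. The set of descendants of the words of a language $L$ is $D_R(L)$. For a nonempty set $U$ of positive integers, we write $D_U(L)$ when $R$ consists of all words with length in $U$.

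The word $uvvw$ begins with $uv$ and ends with $vw$. Hence a duplication of $v$ keeps the first $|v|$ and the last $|v|$ letters, and every new factor crosses the centre. A factor of length at most $|v|+1$ that crosses the centre lies inside $vv$.

A *run* is a maximal block of equal letters. It is *single* if it has length one and *long* otherwise. It is *interior* if it is neither the first nor the last run. A word $vv$ is a *square of period* $|v|$.

### A. Problem Formulation

**Definition 1.** A set $U$ *preserves regularity* if $D_U(L)$ is regular for every regular language $L$ over every alphabet.

Our problem is to list all such sets.

### B. Previous Work

Fixed-length duplication generates a regular language from any seed [11]. Ito, Leupold and Shikishima-Tsuji [8] proved that $\{1,2\}$ preserves regularity (see also [6]) and that $\{1,\dots,k\}$ does not for $k\ge4$. They posed $\{1,2,3\}$ as an open problem. Its special case in which $L$ is one word was solved in [9].

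Chee, Chrisnata, Kiah and Nguyen [2] showed that duplications of length at most three can be rearranged so that the longer ones come first. Lemma 2 and Corollary 3 below extend this rearrangement. Prescribed sets of lengths also appear in a paper of Ito [7], which we have not been able to consult. We know of no earlier classification.

We use the closure of regular languages under rational transductions, and the following classical results. A quasi-order is a *well quasi-order* (wqo) if every infinite sequence contains terms $x_i\le x_j$ with $i<j$. Finite unions and finite products of wqos are wqos.

- **Higman [5].** Finite sequences over a wqo form a wqo under embedding.
- **Ehrenfeucht, Haussler and Rozenberg [3].** A language is regular if and only if it is upward closed for some wqo on words that is compatible with concatenation.
- **Thue [13].** The Thue–Morse word $m_0m_1m_2\cdots=01101001\cdots$ is overlap-free. That is, for no $q\ge1$ does $m_t=m_{t+q}$ hold for $q+1$ consecutive values of $t$.

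### C. Our Contributions

**Theorem 1.** *For a nonempty set $U$ of positive integers, the following are equivalent.*

1. *$U$ preserves regularity.*
2. *$D_U(x)$ is regular for every word $x$ over every alphabet.*
3. *$U$ is $\{k\}$ or $\{k,2k\}$ for some $k\ge 1$, or is one of $\{1,3\}$, $\{2,3\}$, $\{3,4\}$, $\{1,2,3\}$, $\{1,3,4\}$.*

*When these conditions fail, there is a seed with a non-regular set of descendants that uses at most $\max U$ letters if $U$ is finite, and eleven letters if $U$ is infinite.*

Clearly 1 implies 2. Section III proves that 3 implies 1, and Section IV proves that 2 implies 3.

## III. Lengths That Preserve Regularity

Our strategy is to sort a derivation into phases, and then to reduce each phase to finitely many short seeds.

### A. Reordering Duplications

**Lemma 2.** *Suppose that a duplication of $v$ is followed by a duplication of an occurrence of $t$ that does not cross its centre. If $|t|\ge|v|$, or if $t$ is not a factor of $v$, then the same word can be obtained by duplicating $t$ first and $v$ second.*

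*Proof.* By symmetry, let the occurrence lie in the prefix $uv=ptq$ of $uvvw$. The hypothesis forces $|tq|\ge|v|$, so $v$ is a suffix of $tq$. Hence $ptq\,w\Rightarrow pttq\,w\Rightarrow pttq\,vw$. ∎

**Corollary 3.** *For all $k\ge1$, we have $D_{\{1,k,k+1\}}(L)=D_{\{1,k\}}(D_{\{k+1\}}(L))$.*

*Proof.* Consider a duplication of $t$ with $|t|=k+1$ that directly follows a duplication of $v$ with $|v|\in\{1,k\}$. If $t$ does not cross the centre, exchange the two steps. Otherwise we eliminate the step of length $k+1$.

- If $|v|=k$, then $t$ lies in $vv$, so $t=asa$ for a letter $a$. Replace the second step by $asa\Rightarrow asasa\Rightarrow asaasa$.
- If $v$ is a letter $a$, then $t=t_1aat_2$. Replace both steps by a duplication of $t_1at_2$ followed by two duplications of $a$.

Thus each step of length $k+1$, taken in turn, can be eliminated or moved ahead of all shorter steps. ∎

### B. Reduction to Short Seeds

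**Lemma 4.** *Suppose that*

*(a) all words of $R$ have length $\ell-1$ or $\ell$; or*

*(b) $\ell=3$ and all words of $R$ have length at most three.*

*If $D_R(e)$ is regular whenever $|e|\le\ell$, then $D_R(L)$ is regular for every regular $L$. In case (a), it suffices that $D_R(v)$ be regular for all $v\in R$.*

*Proof.* Let $x$ have the successive length-$\ell$ factors $e_1,\dots,e_n$. Choose words $y_i\in D_R(e_i)$ such that, for $i<n$, the $\ell-1$ letters shared by $e_i$ and $e_{i+1}$ form a suffix of $y_i$ and a prefix of $y_{i+1}$. Glue the $y_i$ along these overlaps. The result descends from $x$, as we see by rewriting $e_1,e_2,\dots$ in turn.

Conversely, the set of glued words is closed under duplication. Every factor of length at most $\ell$ lies in one $y_i$, and a duplication of length at least $\ell-1$ keeps the overlaps. In case (b), consider also a duplication of one letter. Unless it is an end letter of the whole word, this letter is neither first nor last in some $y_i$. Doubling it there keeps the overlaps, and so does doubling an end letter of the whole word.

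Hence $D_R(x)$ is the set of glued words, and these are produced from $x$ by a rational transduction. Only finitely many words of $L$ are shorter than $\ell$, so the first claim follows.

For the last claim, let $e\notin R$. If $|e|<\ell$, then $D_R(e)=\{e\}$. If $|e|=\ell$, let $s$ and $s'$ be its prefix and suffix of length $\ell-1$. Glue a word of $D_R(s)$ to a word of $D_R(s')$ along $\ell-2$ letters. The only factor of length at most $\ell$ lying in neither part is $e$, which cannot be duplicated. So these glued words are exactly $D_R(e)$. ∎

If all words of $R$ have the same length, then $D_R(v)=v^+$ for $v\in R$. Lemma 4 therefore shows that $\{k\}$ preserves regularity. Corollary 3 with $k=1$ and then $k=2$ answers the question of [8].

**Corollary 5.** *The set $\{1,2,3\}$ preserves regularity.*

### C. The Remaining Sporadic Sets

For these sets we use well quasi-orders, as Bovet and Varricchio [1] did for unrestricted binary duplication. Call a set of words *well ordered by $R$* if $\Rightarrow_R^*$ is a wqo on it.

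**Lemma 6.** *If the set $F$ of factors of words of $D_R(e)$ is well ordered by $R$, then $D_R(e)$ is regular.*

*Proof.* Put $x\le y$ if $x\notin F$ or $x\Rightarrow_R^*y$. This relation is transitive because $F$ is closed under duplication. It is compatible with concatenation because $F$ is closed under taking factors. It is a wqo, and $D_R(e)$ is upward closed. Now apply [3]. ∎

Let $F$ be closed under taking factors. We call a nonempty word $s$ an *anchor* of $F$ if every word of $F$ that begins and ends with $s$ descends from $s$.

**Lemma 7.** *If the words of $F$ that avoid finitely many given anchors are well ordered by $R$, then so is $F$.*

*Proof.* By induction, it suffices to treat one anchor $s$. Write each word containing $s$ as $r_0sr_1s\cdots sr_n$, where every $r_i$ avoids $s$. Compare two such words by comparing their first pieces, their last pieces, and their sequences of middle pieces under embedding. By Higman's theorem this is a wqo.

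Suppose that $x$ is below $y$ in this order. The part of $y$ between two consecutive matched pieces begins and ends with $s$, so it descends from $s$. Hence $x\Rightarrow_R^*y$. ∎

The proof of the next lemma, which supplies the anchors, is deferred to Appendix A.

**Lemma 8.** *For $U\in\{\{1,3\},\{2,3\},\{3,4\}\}$, divide the words with length in $U$ into three sets:*

- *$R_0$ consists of the words of length four in which no two cyclically adjacent letters are equal;*
- *$R_1$ consists of the other words with three distinct letters;*
- *$R_2$ consists of the remaining words, which have at most two distinct letters.*

*Then each of $D_{R_0}$, $D_{R_1}$, $D_{R_2}$ maps regular languages to regular languages.*

**Proposition 9.** *The sets $\{1,3\}$, $\{2,3\}$, $\{3,4\}$ and $\{1,3,4\}$ preserve regularity.*

*Proof.* For the first three sets, let $t\in R_i$ and $v\in R_j$ with $i<j$. Then $t$ is not a factor of $vv$. For $i=1$, this follows by counting letters. For $i=0$, a factor of $vv$ of length four is either a cyclic shift of $v$ or has equal end letters, so it is not in $R_0$.

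It follows that $t$ cannot cross the centre when $|t|\le|v|+1$. The only other case is $|v|=1$ and $|t|=3$, where crossing is impossible because the letters of $t$ are distinct. Lemma 2 now lets us sort any derivation, and
$$D_U(L)=D_{R_2}(D_{R_1}(D_{R_0}(L))).$$
This language is regular by Lemma 8. The set $\{1,3,4\}$ follows from Corollary 3 with $k=3$. ∎

### D. The Sets $\{k,2k\}$

Here a short duplication can destroy a factor needed by a long one, and Lemma 4 does not apply. In Appendix B we glue derivations along overlaps that may change once, and obtain the following.

**Proposition 10.** *For every $k\ge1$, the set $\{k,2k\}$ preserves regularity.*

This completes the proof that 3 implies 1 in Theorem 1.

## IV. Lengths That Do Not Preserve Regularity

Fix $\ell\in U$. Call an infinite word $w=w_1w_2\cdots$ a *copying word* if, for each $n>\ell$, we have $w_n=w_{n-h}$ for some $h\in U$ with $h\le\ell$. Its seed is $x=w_1\cdots w_\ell$.

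Every prefix of a copying word is a prefix of a word of $D_U(x)$. Indeed, duplicating $w_{n-h}\cdots w_{n-1}$ places $w_n$ after $w_1\cdots w_{n-1}$.

We also use the following property of a regular language $K$. There is a constant $c$ such that every prefix of a word of $K$ can be completed to a word of $K$ with at most $c$ letters.

### A. Copying Words without Squares

Let $\operatorname{red}(w)$ be obtained by shortening every run of $w$ to one letter. The next lemma adapts an argument of Wang [14], also used in [12].

**Lemma 11.** *Let $w$ be a copying word with seed $x$. Then $D_U(x)$ is not regular in each of the following cases.*

1. *$w$ has no square with period in $U$.*
2. *$U$ is finite, and $\operatorname{red}(w)$ is infinite and has no square of period at most $\max U$.*
3. *Erasing one letter throughout $w$ leaves an infinite square-free word.*

*Proof.* Let $\varphi$ be the identity, $\operatorname{red}$, or the erasing map, respectively. Let $V$ be the corresponding set of excluded periods. Under $\varphi$, a duplication with length in $U$ becomes either no change or a duplication with length in $V$.

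Suppose that $D_U(x)$ is regular. Then $\varphi(x)$ has $V$-descendants $ps$, where $p$ is an arbitrarily long prefix of $\varphi(w)$ and $|s|\le c$. Undo the last duplication, writing $ps=uvvy$. The square ends beyond $p$. If $|uv|\ge|p|$, then $uvy=ps'$ with $|s'|<|s|$. Otherwise $uv$ is a prefix of $p$ longer than $|p|/2$, and $|y|<|s|$.

So each undone step shortens $s$ and at worst halves $p$. There are at most $c$ such steps, and hence $|\varphi(x)|\ge|p|/2^c$. This fails for long $p$. ∎

**Construction 1.** Let $\ell=\max U$. Let $h:\mathbb Z\to U$ have period $d$, and suppose that $n\mapsto n-h(n)$ permutes the residues modulo $d$. This map is then a bijection of $\mathbb Z$ with at most $\ell$ orbits. Let $w_n$ be the orbit of $n$. We use three choices, with $h(n)=\ell$ at all residues not listed.

| | Lengths contained in $U$ | $d$ | Values of $h$ |
|---|---|---|---|
| (a) | $k$ and $\ell$, with $2\le k\le\ell-2$, $2k\ne\ell$ | $\ell-k$ | $h(0)=k$ |
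| (b) | $k$, $2k-1$ and $\ell=2k$, with $k\ge2$ | $k+1$ | $h(0)=k$, $h(k)=2k-1$ |
| (c) | $1$, $k$ and $\ell=2k$, with $k\ge2$ | $3k-1$ | $h(0)=k$, $h(k)=1$ |

**Proposition 12.** *In each case of Construction 1, $D_U(w_1\cdots w_\ell)$ is not regular.*

*Proof.* In (a), the map on residues is translation by $-\ell$. In (b) and (c), it is this translation with the images of $0$ and $k$ exchanged. So $w$ is well defined and is a copying word. The previous occurrence of $w_n$ is at distance exactly $h(n)$.

A square of period $u\le\ell$ gives $u$ consecutive positions with $w_n=w_{n-u}$. If any two successive distances along an orbit sum to more than $\ell$, then $h(n)=u$ at all these positions. We check this condition on sums, and that no value $u$ is taken $u$ times in a row.

(a) A sum of at most $\ell$ would require two successive distances equal to $k$. Then $d$ divides $k$ and $k\le d$, so $\ell=2k$, which is excluded. The value $k\ge2$ is isolated since $d\ge2$, and the value $\ell$ is taken only $d-1$ times in a row.

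(b) The distance $k$ leads to residue $1$, where the distance is $2k$. So all sums exceed $2k$. The values $k$ and $2k-1$ are isolated, and $2k$ is taken only $k-1$ times in a row.

In these two cases Lemma 11(1) applies.

(c) The word $\operatorname{red}(w)$ is obtained by deleting the positions congruent to $k$. After the deletion, the distance to the previous occurrence is
$$k\ \text{ at residue }0,\qquad 2k\ \text{ at residues }1,\dots,k-1,\qquad 2k-1\ \text{ at residues }k+1,\dots,3k-2.$$
The distance $k$ leads to residue $2k-1$, where the distance is $2k-1$. Again all sums exceed $2k$, and no value $u$ is taken $u$ times in a row. Lemma 11(2) applies. ∎

**Proposition 13.** *If $U=\{k,k+1\}$ with $k\ge4$, then some ternary seed has a non-regular set of descendants.*

*Proof.* Arrange the residues modulo $2k+1$ in the cyclic order $0,k,2k,\dots$. Cut this cycle just before each element of $E=\{0,k-1,2k-2\}$, and give the three arcs different letters. This defines a word $w$ of period $2k+1$.

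Differences of elements of $E$ are congruent to $\pm(k-1)$ or $\pm3$, and hence not to $\pm k$. So each arc has at least two elements. Thus $w_n$ equals $w_{n-k}$ or $w_{n+k}=w_{n-k-1}$, and $w$ is a copying word.

Any $k$ consecutive integers include some $n$ with residue in $E$. For this $n$ we have $w_n\ne w_{n-k}=w_{n+k+1}$. Hence $w$ has no square of period $k$ or $k+1$, and Lemma 11(1) applies. ∎

When $U$ is infinite, we exclude squares of all periods.

**Construction 2.** Choose $k,\ell\in U$ with $k\ge2$ and $\ell\ge30k$. The letters are $0$ and five pairs $a_j,b_j$, where $0\le j\le4$. We write the word in rounds $t=0,1,2,\dots$. Pair $j$ *flips* in round $t$ if $m_{t+(j\bmod 2)}=1$, where $m$ is the Thue–Morse word.

Suppose that pair $j$ has flipped $f$ times before round $t$. Write $a_j$ and $b_j$ at the respective positions
$$t\ell+5k(j+1)+k\lceil f/2\rceil\qquad\text{and}\qquad t\ell+5k(j+1)+k\lfloor f/2\rfloor+1.$$
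If the pair flips in round $t$, write the earlier of these two letters once more, $k$ positions later. All unused positions receive $0$.

**Proposition 14.** *If $U$ is infinite, then the seed of Construction 2 has a non-regular set of descendants.*

*Proof.* Since $m_{2i}+m_{2i+1}=1$, we have $|f-t/2|\le1$. Hence the letters of pair $j$ in round $t$ lie in the interval
$$t\ell+kt/4+5k(j+1)+[-k,2k].$$
These intervals occur in the order of $(t,j)$ and are at least $2k$ apart. Round $0$ lies in the seed.

We first check that $w$ is a copying word. Each nonzero letter after the seed repeats the letter $\ell$ or $k$ positions earlier. Suppose that $w_n=0$ but $w_{n-\ell}\ne0$. Then the letter at $n-\ell$ was written twice in its round, and it starts the next round at $n+k$. Its partner starts that round strictly between $n$ and $n+k$. So position $n-k$ precedes the first letter of this pair by less than $2k$, and $w_{n-k}=0$.

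Now erase $0$. What remains is a sequence of blocks $B_0B_1\cdots$, where $B_{5t+j}$ uses pair $j$. This block has the form $xyx$ if the pair flips in round $t$, and $xy$ otherwise.

Suppose that there is a square $vv$. It cannot lie within one block, so its halves start in blocks $B_i$ and $B_{i+5q}$ with $q\ge1$. Then $B_r=B_{r+5q}$ for the $5q-2$ indices $r=i+1,\dots,i+5q-2$. These indices include two adjacent blocks from each of $q$ consecutive rounds. Two adjacent blocks of round $t$ determine $m_t$ and $m_{t+1}$. Hence $m_t=m_{t+q}$ for $q+1$ consecutive values of $t$, contrary to Thue's theorem. Lemma 11(3) applies. ∎

### B. A Counting Obstruction

For the remaining sets we count the distances between long runs.

**Proposition 15.** *Let $k\ge4$, and let $U$ be $\{1,k\}$ or $\{1,k,k+1\}$. Then some seed over $k-1$ letters has a non-regular set of descendants.*

*Proof.* Put $m=k-1\ge3$. Let $H$ be the regular set of words over $\mathbb Z_m$ in which a letter $i$ can be followed only by $i$ or $i+1$. Let $w$ be the infinite word whose $i$th run consists of the letter $i\bmod m$, and has length two if $m-1$ divides $i$ and length one otherwise.

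Any $m-1$ consecutive runs of $w$ contain exactly $m$ letters. So the first letter of a run repeats the letter $k$ positions earlier, and $w$ is a copying word with seed $x=w_1\cdots w_k$. The duplications that write $w$ create only length-two factors of $w$. Hence every prefix of $w$ is a prefix of a word of $D_U(x)\cap H$. Also, duplication never removes a length-two factor, so a derivation ending in $H$ stays in $H$.

For a word of $H$ with $N$ runs, *mark* the indices of its long runs, together with $1-m$ and $N+m$. A *gap* is a difference between consecutive marks. Let $\Phi$ be the sum of $f(g)$ over all gaps, where
$$f(g)=\begin{cases}-1,&1\le g\le m-2,\\ 1,&g=m-1,\\ 2(g-m),&g\ge m.\end{cases}$$
A check of cases gives $f(g)+f(g')\le f(g+g')$, where the case $g=g'=m-1$ uses $m\ge3$. So adding a mark never increases $\Phi$.

We claim that no duplication within $H$ increases $\Phi$. If the duplicated word $v$ lies in one run, at most one mark is added. Otherwise, let $v$ meet runs $i,\dots,j$. Since $vv\in H$, we have $j-i\equiv0$ or $-1\pmod m$. Since $0<j-i\le m+1<2m-1$, it follows that $j-i$ is $m-1$ or $m$. In both cases the number of runs grows by $m$.

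- Suppose that $v$ contains two letters of a run $t$, where we require $i<t<j$ if $j-i=m$. Such a run always exists when $j-i=m-1$, because $|v|>m$. The new word has marks at $t$ and $t+m$. Its gaps outside this interval are exactly the old gaps, and those inside contribute at most $f(m)=0$.
- Otherwise $j-i=m$ and runs $i+1,\dots,j-1$ are single. A long run is formed at the centre. One gap $g\ge m$ is replaced by two gaps, each at least $m$, with sum $g+m$. So $\Phi$ is unchanged.

Hence $\Phi$ is bounded above on $D_U(x)\cap H$.

If this language were regular, a prefix of $w$ with $n$ long runs could be completed within it by at most $c$ letters. The completed word would have at least $n-1$ gaps equal to $m-1$ and at most $c+2$ further gaps. Then $\Phi\ge n-c-3$, which is unbounded. So $D_U(x)\cap H$ is not regular, and neither is $D_U(x)$. ∎

### C. Completing the Proof of Theorem 1

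Suppose that $U$ is not in the list. If $U$ is infinite, apply Proposition 14. Otherwise $|U|\ge2$ and $\ell=\max U\ge4$. Construction 1(a) applies unless $U\subseteq\{1,\ell/2,\ell-1,\ell\}$.

If $\ell/2\in U$, then $U$ also contains $\ell-1$ or $1$, and Construction 1(b) or 1(c) applies. Three possibilities remain. The set $\{\ell-1,\ell\}$ with $\ell\ge5$ is covered by Proposition 13. The sets $\{1,\ell\}$ with $\ell\ge4$ and $\{1,\ell-1,\ell\}$ with $\ell\ge5$ are covered by Proposition 15. The bounds on the alphabet size are those of the constructions. ∎

## V. Discussion

We have determined all sets of duplication lengths that preserve regularity. The answer differs from the classification by unique irreducible ancestors in [10]. For instance, $\{3,4\}$ preserves regularity, although $a^8$ has the two irreducible ancestors $a^4$ and $a^5$.

Our positive results hold over every alphabet, but some of our negative examples use an alphabet that grows with $U$. The classification over a fixed alphabet remains open. Over two letters the list is longer, since it contains every set $\{1,\dots,k\}$ [8]. We do not know whether the list in Theorem 1 is already complete over three or four letters.

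## Appendix A: Proof of Lemma 8

The words of $R_0$ all have the same length, and so do those of $R_1$ when $U\ne\{3,4\}$. These cases follow from Lemma 4. Four systems remain.

For each we give a factor-closed class $F$. We show that $F$ is closed under the permitted duplications and is well ordered by them. In systems 2–4, every word of $R$ lies in $F$ after renaming letters, so Lemmas 6 and 4(a) finish the proof. Throughout, $x,y,z$ denote distinct letters.

We use two observations about a duplication of $v$, where $|v|\ge2$.

- **(O1)** A factor of length $|v|+1$ or $|v|+2$ that crosses the centre has a prefix or a suffix of length $|v|+1$ inside $vv$. That prefix or suffix has equal end letters.
- **(O2)** If $v$ is not a power of one letter, the old runs survive and every new run is shorter than $v$.

To prove that $s$ is an anchor, we reduce to $s$ by undoing duplications. Each reduction below stays in $F$ and keeps the prefix and suffix $s$. Note also that in systems 1, 2 and 4 the set $a^*$ is well ordered, because some power of $a$ may be duplicated. Hence so is any set of words with a bounded number of runs.

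**1) $U=\{1,3\}$, with rules $R_2$.** Let $F$ consist of the words over $\{a,b\}$ avoiding $xyxy$. A duplication of one letter cannot create $xyxy$, and by (O1) neither can one of length three.

The word $aab$ is an anchor. In a word of $F$ beginning and ending with $aab$, every interior single run has two long neighbours, and the right neighbour is interior. Shorten that neighbour to length two and replace $xxyxxy$ by $xxy$. If there is no interior single run and there are more than two runs, first shorten the second run to length one. The process ends at $aab$.

Likewise $bba$ is an anchor. A word of $F$ avoiding both anchors has at most three runs. So $F$ is well ordered by Lemma 7.

A seed of length at most three with at most two distinct letters lies in $F$, up to renaming. In a descendant of $abc$, the last $a$ precedes the first $c$ and is separated from it by $b$. Its factors are therefore products of a word of $F$ and a word of the analogous class over $\{b,c\}$. Such products are well ordered, and Lemmas 6 and 4(b) apply.

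**2) $U=\{2,3\}$, with rules $R_2$.** Let $F$ consist of the words over $\{a,b\}$ that avoid $xxyy$ and whose long interior runs descend from runs of length two. Closure follows from (O1) and (O2).

The word $aba$ is an anchor. In a word of $F$ beginning and ending with $aba$, each long run lies between two interior single runs. Shorten it to length two and replace $xyxxyx$ by $xyx$. Eventually we reach $(ab)^na$, which descends from $aba$.

Likewise $bab$ is an anchor. A word of $F$ avoiding both anchors has no interior single run, and hence has at most three runs.

**3) $U=\{3,4\}$, with rules $R_1$.** Let $F$ consist of the words whose runs follow the cyclic order $a,b,c$ and which avoid $xxx$, $xxyy$ and $xxyzz$. If $v\in R_1$ is a factor of such a word, then $vv\in F$. So no forbidden factor of length at most four is created, and (O1) excludes $xxyzz$.

The word $abca$ is an anchor. In a word of $F$ beginning and ending with $abca$, every long run is the middle of a factor $xyzx\,xyzx$. Replace this factor by $xyzx$. Eventually we reach $(abc)^na$, which descends from $abca$.

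Likewise $bcab$ and $cabc$ are anchors. A word of $F$ avoiding all three has no two adjacent interior single runs. It therefore has at most three interior runs, and there are only finitely many such words.

**4) $U=\{3,4\}$, with rules $R_2$.** Let $F$ consist of the words over $\{a,b\}$ that avoid $xyxy$, $xxxyy$ and $yyxxx$, and whose interior runs of length at least three descend from runs of length three. A duplication of length four could create $xyxy$ only from a cyclic shift of $xyxy$, which is not in $R_2$. The other closure conditions follow from (O1) and (O2).

The word $aabaa$ is an anchor. In a word of $F$ beginning and ending with it, every single run has two long neighbours. We reduce in three stages.

- A run of length at least three has two single neighbours. Shorten it to length three, and replace $(xxyx)(xxyx)x$ by $xxyxx$.
- Once all runs have length at most two, remove every single run other than the second run and the second-last run, by replacing $xxyxxy$ with $xxy$.
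- The word is now $aabaa$ or $aab(aabb)^naabaa$. Replacing $(baab)(baab)$ by $baab$ reduces $n$ to zero, and $aabaabaa$ descends from $aabaa$.

Likewise $bbabb$ is an anchor. Take a word of $F$ avoiding both anchors, and discard its first two and last two runs. All remaining runs are long. So there is at most one of them, or they all have length two. Words of the latter kind are well ordered, since $aabb,bbaa\in R_2$. Lemma 7 completes the proof. ∎

## Appendix B: Proof of Proposition 10

Identify the alphabet with $\mathbb Z_q$. Following [10], encode a word $w$ of length at least $k$ by its first $k$ letters and the sequence of differences $w_{i+k}-w_i$. This encoding and its inverse are rational transductions, and shorter words cannot be rewritten.

Put $Z=0^k$, and call a factor of length $k$ a *window*. On the sequence of differences, the two kinds of duplication become the following operations.

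- A *padding* inserts $Z$ at any position.
- A *pumping* replaces a window $A$ by $A\bar AA$, where the bar negates each letter.

It suffices to show that these operations preserve regularity. We adjoin a new nonzero letter $\#$ with $\bar\#=\#$. The *weight* of a window is its number of nonzero letters.

A pumping keeps the first and the last window of a word. We regard a padding as lengthening a maximal, possibly empty, block of zeros. Then:

**(∗)** A padding keeps the first window if and only if no nonzero letter of that window lies to the right of the block. Symmetrically, it keeps the last window if and only if no nonzero letter of that window lies to the left of the block.

Indeed, if there is such a letter, then the end window loses weight.

### Ports

A *port* is a word $A$ of length $k$, either unmarked or marked as $A'|A''$. In a marked port, $A=A'A''$, the word $A'$ contains a nonzero letter, and $A''$ begins with a nonzero letter.

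Let $\alpha,\beta$ be ports on the first and last windows $A,B$ of a word $x$. These windows may overlap. An *$(\alpha,\beta)$-derivation* consists of paddings, pumpings, and exactly one *cut* for each marked port:

- The left cut replaces the prefix $A'A''$ by $ZA''$.
- The right cut replaces the suffix $B'B''$ by $B'Z$.
- If the two marks are at the same position, a *double cut* performs both at once and replaces the word by $Z$.

A port that has been cut becomes the unmarked port $Z$. After every step, the word must begin with the current left port and end with the current right port. Let $M(\alpha,x,\beta)$ be the set of results.

A single cut is a padding at the mark followed by deletion of the outer part. So (∗) also determines whether it keeps the opposite port.

**Lemma 16.** *Let $\circ$ denote gluing along $k$ letters, and let $x=x_1\circ x_2$ with overlap $C$. Then*
$$M(\alpha,x,\beta)=\bigcup_\gamma M(\alpha,x_1,\gamma)\circ M(\gamma,x_2,\beta),$$
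*where $\gamma$ ranges over the ports on $C$. The same holds if pumping is restricted to a given set of windows.*

*Proof.* Given derivations of the two parts, interleave them so that their cuts at $\gamma$, if any, occur together. On the glued word these two cuts form one padding. If either is a double cut, they form the corresponding outer cut instead. Every other step is already a step on the glued word.

Conversely, follow the overlap through a derivation of $x$. A pumped window lies in one part, and pumping there keeps the overlap. Now consider a padding or a cut.

If the overlap has nonzero letters on both sides of the affected block of zeros, mark it at the right end of that block and cut it in both parts. Any outer cut made in this step coincides with the new cut and gives a double cut. The overlap is then $Z$, so this happens at most once.

Otherwise the step can be made in one part, and by (∗) it keeps the overlap. For a padding, use $x_1$ if the overlap has a nonzero letter to the right of the block, and $x_2$ if it has one to the left. If the overlap is $Z$, use either part containing the position. For a left cut, use $x_1$. Here the overlap has no nonzero letter to the left of the mark, since it would then also contain the first letter of $A''$. A right cut is treated in the same way. For the same reason, a double cut always falls under the previous case. ∎

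Apply Lemma 16 at every window. For a regular set $K$ of words longer than $k$, it expresses $M(\alpha,K,\beta)$ as a rational image of $K$, provided that the sets $M(\gamma,e,\delta)$ are regular for the factors $e$ of length $k+1$. We call this *splitting*.

**Lemma 17.** *Every set $M(\alpha,x,\beta)$ is regular.*

*Proof.* We use induction on the largest weight $j$ of a window of $x$. If $j=0$, the set is $xZ^*$. Let $j\ge1$. Call a window *heavy* if it has weight $j$, and *light* if it has smaller weight. No step creates a heavier window, since all windows of $A\bar AA$ have the weight of $A$.

*Heavy pumpings can be done first.* After a pumping $uAw\to uA\bar AAw$ with $A$ light, any heavy window lies in the prefix $uA$ or the suffix $Aw$. So the two pumpings can be exchanged.

Now suppose that a heavy pumping follows a padding or a cut. Write its window as $0^sp0^t$, where $p$ begins and ends with nonzero letters. The pumping replaces $p$ by
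$$p\,0^{k-|p|}\,\bar p\,0^{k-|p|}\,p.$$
This occurrence of $p$ was present before the preceding step. Any window containing it then had no other nonzero letter, because weights do not exceed $j$. So the same replacement can be made first.

Let $M'$ be defined like $M$, but without heavy pumpings. We have shown that $M(\alpha,x,\beta)=M'(\alpha,P,\beta)$, where $P$ is the set of words obtained from $x$ by heavy pumpings. The set $P$ is regular, since its words arise by inserting a word of $(\bar AA)^*$ after each heavy window $A$ of $x$.

By splitting, it remains to treat $M'(\alpha,e,\beta)$ for $|e|\in\{k,k+1\}$ and arbitrary ports. If $e$ has no heavy window, the induction hypothesis applies. Otherwise there are three cases.

*Case 1: $|e|=k$, or $e=0s0$.* Both ports contain all nonzero letters of $e$. By (∗), the only possible first step is a double cut. So the set is $\varnothing$, $\{e\}$ or $Z^+$.

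*Case 2: $e=cs0$ with $c\ne0$.* The window $cs$ is heavy and $B=s0$ is light. By (∗), the steps allowed before the left cut are exactly those that act on the word following $c$ and keep its prefix $B$ and its right port.

- If $\alpha$ is unmarked, the set is $c\,M(B,B,\beta)$.
- If $\alpha=cs'|s''$ and $s'$ has a nonzero letter, the set is $M(s'|s''0,\;B,\;\beta)$.
- If $\alpha=c0^i|s''$, the left cut merely replaces $c$ by $0^{k-i}$ and can be made first. The set is $M(Z,\,0^{k-i}B,\,\beta)$.

These sets are regular by induction. The case $e=0sc$ is treated in the same way; a cut just before $c$ replaces $c$ by $Z$ and can be made first.

*Case 3: $e=csd$ with $c,d\ne0$.* Both windows are heavy. The first step, if there is one, is one of finitely many paddings or cuts. It separates $c$ from $d$ by $Z$, or deletes at least one of them. Afterwards no factor of length $k+1$ has $j+1$ nonzero letters. Splitting therefore reduces this case to those already treated. ∎

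Finally, let $K$ be a regular set of difference sequences, and put $S=\#^k$. A word $z$ over $\mathbb Z_q$ is obtainable from $K$ if and only if
$$SzS\in M(S,SKS,S).$$
Indeed, pumping a window containing $\#$ would permanently increase the number of these letters, and a padding that keeps both ports lies between them. The set on the right is regular by Lemma 17 and splitting. This proves Proposition 10. ∎
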